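\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\wt}{\widetilde}
\newcommand{\tG}{\wt G}
\newcommand{\tH}{\wt H}
\newcommand{\tg}{\tilde g}
\newcommand{\oG}{\overline G}
\newcommand{\oH}{\overline H}
\newcommand{\oJ}{\overline J}
\newcommand{\oM}{\overline M}
\newcommand{\oexp}{\mathop{\overline{\mathrm{exp}}}\nolimits}
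\newcommand{\texp}{\mathop{\widetilde{\mathrm{exp}}}\nolimits}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title{A Short Proof of the Lifting Theorem for\\
Nonlinear Simply Laced Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Adams and Herb showed that stable characters of a simply laced real
reductive group lift to genuine virtual characters of a nonlinear
two-fold cover, and they computed the lift of each stable sum of
standard modules. We give a short proof of this theorem in its full
generality. The transfer factor is defined by a closed formula. The
character identity is checked on one Cartan subgroup for regular
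tempered parameters, and follows in general from an elementary
uniqueness lemma and analytic continuation.

\section{Introduction}
\label{s:intro}

Let $G$ be the group of real points of a connected reductive group, and
let $p:\tG\to G$ be a nonlinear two-fold cover with kernel $\pm1$. One
way to study genuine representations of $\tG$ is to transfer characters
to $\tG$ from a linear group. For $GL(n)$ this goes back to Flicker
\cite{flicker} and to Kazhdan and Patterson \cite{kp}. The cases of
$GL(n,\R)$ and of the metaplectic group were worked out in \cite{ahuang}
and \cite{adams}. Adams and Herb \cite{ah} constructed such a transfer
for general simply laced real groups, and their theorem is the basis of
later work on small representations \cite{tsai1,tsai2}. Our purpose is
to give it a simpler proof.

The theorem concerns an \emph{admissible triple} $(\tG,G,\oG)$
(Definition \ref{d:triple}). Here $\oG$ is the group of real points of
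$G(\C)/C$, where $C$ is central and of exponent at most $2$, so that
squaring in $G(\C)$ induces a map $\phi:\oG\to G$. The basic case is
$\oG=G$, $\phi(h)=h^2$. Let $|D|^{1/2}$ be the absolute value of the
Weyl denominator. One asks for a \emph{transfer factor} $\Delta(h,\tg)$,
supported on the pairs with $\phi(h)=p(\tg)$, such that on these pairs
\begin{equation}
\label{e:tf}
\begin{aligned}
|\Delta(h,\tg)|&=|D(h)|^{1/2}/|D(\tg)|^{1/2},\\
\Delta(h,-\tg)&=-\Delta(h,\tg),\\
\Delta(xhx^{-1},\tilde x\tg\tilde x^{-1})&=\Delta(h,\tg)
\end{aligned}
\end{equation}
for all $\tilde x\in\tG$, with image $x$ in $\oG$. If $\Theta$ is a
stable virtual character of $\oG$ and $\tg$ is strongly regular, put
\begin{equation}
\label{e:lift}
\Lift(\Theta)(\tg)=c^{-1}\sum_{\phi(h)=p(\tg)}\Delta(h,\tg)\Theta(h).
\end{equation}
The constant $c$ is defined in Section \ref{s:constants}. For $\oG=G$ it
is an integer, so in that case the sum without $c^{-1}$ is a virtual
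character whenever \eqref{e:lift} is.

\begin{theorem}[{\cite[Theorems 1.6 and 19.1, Corollary 19.11]{ah}}]
\label{t:intro}
For every admissible triple there is a transfer factor satisfying
\eqref{e:tf} with the following properties.
\begin{enumerate}
\item The lift of a stable virtual character of $\oG$ is a genuine
virtual character of $\tG$, possibly $0$. Lifting preserves
temperedness.
\item If $\Theta^{\st}(\gamma)$ is a stable sum of standard characters
attached to a Cartan subgroup $H$, then
\[
\Lift(\Theta^{\st}(\gamma))=C(H)\sum_{w\in W(M,H)\backslash W_i}\
\sum_{\wt\gamma\in\Lift(w\gamma)}\Theta(\wt\gamma).
\]
\end{enumerate}
\end{theorem}

The positive integer $C(H)$ and the finite sets of parameters
$\Lift(w\gamma)$ are given explicitly in Sections \ref{s:constants} and
\ref{s:data}. We prove the theorem as Theorem \ref{t:main} and Corollary
\ref{c:main}. These cover all the transfer factors of \cite{ah},
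including the ones twisted by a nonunitary character.

In \cite{ah} the transfer factor is built by carrying a pair of
auxiliary characters through Cayley transforms, which requires a
description of the centers of the Cartan subgroups of $\tG$. The lift is
shown to be an eigendistribution by means of Hirai's theorem
\cite{hirai}, after that theorem has been extended to a larger class of
groups. Discrete series are then treated with Harish-Chandra's theory of
supertempered distributions, and other standard modules by proving that
lifting commutes with parabolic induction.

Three observations let us omit all of these steps.

First, the transfer factor can be written down directly in terms of a
complex logarithm of $h$; see \eqref{e:eps}. The comparison between
different Cartan subgroups comes down to the sign of a permutation of
roots.

Second, there is no need to know beforehand that the lift is an
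eigendistribution. For a regular tempered parameter, the two sides of
(2), multiplied by $|D|^{1/2}$, are bounded, are locally sums of
exponentials, and satisfy one condition on first derivatives. Such a
function is determined by its restriction to the Cartan subgroup $\tH$
carrying the parameter. On $\tH$ the identity is orthogonality of
characters of a finite abelian group.

Third, both sides of (2) are entire functions of the continuous
parameter. So the regular tempered case implies the general one, and
lifting for Levi subgroups never has to be considered.

\begin{example}
Take $G=\oG=SL(2,\R)$, and let $\tilde h$ be an inverse image of $h$.
Formula \eqref{e:eps} gives $\Delta(h,\tilde h^2)=1/\Tr(h)$. For $n>0$
odd, the stable discrete series character with parameter $n$ lifts to
twice the sum of the genuine discrete series characters with parameters
$\pm n/2$. For $n$ even it lifts to $0$.
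\end{example}

The definitions used here are those of \cite{ah}, and so are several
ideas: the normalization of the transfer factor on the maximally split
Cartan subgroup, the Dynkin diagram argument in Lemma \ref{l:exist}, the
plan of checking Lemma \ref{l:inv} on generators, the torus calculation
of Lemma \ref{l:torus}, and the cancellation by stability in Proposition
\ref{p:preserve}. We prove all of these in the form we need, and assume
no result of \cite{ah}. Lemma \ref{l:unique} adapts Harish-Chandra's
uniqueness argument for discrete series characters \cite{hcds}, and the
factor $b_\Psi$ is the one used by Bouaziz \cite{bouaziz}. Apart from
standard structure theory, the results we quote are classical facts about
characters, stated in Sections \ref{s:constants}--\ref{s:eigen}. We do
not reprove the auxiliary theorem of \cite{ah} on eigendistributions
which are not characters.

The paper is arranged as follows. Sections \ref{s:notation} and
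\ref{s:cayley} contain notation and a lemma on roots. Transfer factors
are constructed in Section \ref{s:transfer}, and the constants are
treated in Section \ref{s:constants}. Section \ref{s:data} recalls the
standard characters and lifts their parameters. The uniqueness lemma is
in Section \ref{s:eigen}, and the main theorem is proved in Section
\ref{s:standard}.

\section{Some Notation}
\label{s:notation}

Let $G(\C)$ be a connected reductive group defined over $\R$, with
complex conjugation $\sigma$ and real points $G$. Let $\fg$ be the Lie
algebra of $G$, let $\fg_d=[\fg,\fg]$, and let $G_d$ be the
corresponding connected subgroup.

\begin{definition}
\label{d:triple}
We call $(\tG,G,\oG)$ an admissible triple if the following hold.
\begin{enumerate}
\item The half-sum $\rho$ of the positive roots exponentiates in the
derived group of $G(\C)$. The root system is \emph{oddly laced}:
$\langle\alpha,\beta^\vee\rangle$ is zero or odd for
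$\alpha\ne\pm\beta$. (Thus each simple factor is simply laced or of type
$G_2$.)
\item The two-fold cover $p:\tG\to G$ is nonlinear over the
three-dimensional subgroup attached to any real or noncompact imaginary
root.
\item $\oG$ is the group of real points of $G(\C)/C$, where
$C\subset p(Z(\tG))$ is a finite group with $u^2=1$ for all $u\in C$.
If $u\in C\cap G_d$ and $p(\tilde u)=u$, then $\tilde u^2=e^\rho(u)$.
\end{enumerate}
\end{definition}

We fix such a triple, and write $\texp$, $\exp$, $\oexp$ for the
exponential maps of $\tG$, $G(\C)$, $\oG(\C)$. For $h\in\oG$, $\phi(h)$
is the square of any inverse image of $h$ in $G(\C)$.

Let $\fh=\ft\oplus\fa$ be a Cartan subalgebra of $\fg$, with compact
part $\ft$ and split part $\fa$. Its centralizers in the three groups
are $\tH,H,\oH$, and $M,\oM$ are the centralizers of $\fa$ in $G,\oG$.
We write $\Phi,\Phi_r,\Phi_i$ for the sets of all, real and imaginary
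roots, $W_i$ for the Weyl group of $\Phi_i$, and $W(G,H)$ for the real
Weyl group. Let $Q_r$ be the lattice spanned by the real coroots. A
prime denotes the set of regular elements, and
$|D(h)|=\prod_{\alpha\in\Phi}|1-\alpha(h)|$. If $\Psi$ is a positive
system for $\Phi_i$, with half-sum $\rho_\Psi$, put
\[
b_\Psi(h)=\prod_{\alpha\in\Psi}
\frac{1-\alpha(h)^{-1}}{|1-\alpha(h)^{-1}|}.
\]
This notation applies to all three groups.

Let $L_H=\{y\in\fh\mid\oexp(2\pi iy)=1\}$. This is a lattice in $\fa$
containing $Q_r$, and the roots take integer values on it. Any element
of $\oH(\C)$ has the form $h=\oexp(X+\pi iy)$ with $X,y\in\fh$, and it
is fixed by $\sigma$ exactly when $y\in L_H$. In that case
$\phi(h)=\exp(2X)\exp(2\pi iy)$, and the second factor is in $C$. So the
group
\[
\cX(H)=\{(h,\tg)\in\oH\times\tH\mid\phi(h)=p(\tg)\}
\]
consists of the elements
\begin{equation}
\label{e:triples}
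[X,y,z]=\bigl(\oexp(X+\pi iy),\ z\texp(2X)\bigr),
\end{equation}
where $X\in\fh$, $y\in L_H$ and $p(z)=\exp(2\pi iy)$. Here
$z\in Z(\tG)$, so the second component lies in $Z(\tH)$. In particular
$\cX(H)$ is abelian, and $(X,y,z)\mapsto[X,y,z]$ is a homomorphism.

\section{Cartan Subgroups and Cayley Transforms}
\label{s:cayley}

Let $\alpha$ be a real root of $H$, with kernel $\fc\subset\fh$. The
root spaces of $\pm\alpha$ generate a copy of $\mathfrak{sl}(2,\R)$, in
which we take
\[
Z_\alpha=\alpha^\vee=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
Z_\beta=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The \emph{Cayley transform} of $H$ is the Cartan subgroup $J$ with Lie
algebra $\fc\oplus\R Z_\beta$. It has a noncompact imaginary root
$\beta$ with $Z_\beta=i\beta^\vee$. In each of our groups, $H\cap J$ is
both the kernel of $\alpha$ on $H$ and the kernel of $\beta$ on $J$. We
identify the two root systems by the map which fixes $\fc$ and takes
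$\alpha^\vee$ to $\beta^\vee$. The two actions of $\sigma$ are then
related by $\sigma_J=s_\alpha\sigma_H$. The imaginary roots of $H$ are
the imaginary roots of $J$ orthogonal to $\beta$, and the real roots of
$J$ are the real roots of $H$ orthogonal to $\alpha$.

The element $\wt m_\alpha=\texp(\pi Z_\beta)$ lies over
$\exp(\pi i\alpha^\vee)$. Definition \ref{d:triple}(2) says that
\begin{equation}
\label{e:meta}
\wt m_\alpha^2=\texp(2\pi Z_\beta)=-1.
\end{equation}

Fix a maximally split Cartan subgroup $H_s$. We recall the following
from \cite[Chapters VI, VII]{knapp}. Up to conjugacy, every $H$ is
obtained from $H_s$ by successive Cayley transforms, and so $\fa$ can be
conjugated into $\fa_s$. The group $H_s$ has no noncompact imaginary
roots. Two elements of $\fa_s$ which are conjugate under $G$ are
conjugate under the Weyl group of the restricted roots.

The complex roots of $H$ fall into quadruples
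$\{\pm\delta,\pm\sigma\delta\}$. Define a character of $L_H$ by
\[
\zeta_H(y)=\prod_\delta(-1)^{\delta(y)},
\]
with one $\delta$ from each quadruple; the choice does not matter. For
any root $\alpha$ let
\[
R_\alpha=\{\delta\in\Phi\mid\delta\ne\alpha,\
\langle\delta,\alpha^\vee\rangle>0\}.
\]
The integers $\langle\delta,\alpha^\vee\rangle$ occurring here are odd,
and $-s_\alpha$ is an involution of $R_\alpha$ without fixed points.

\begin{lemma}
\label{l:sign}
Let $J$ be the Cayley transform of $H$ by $\alpha$.
\begin{enumerate}
\item $\zeta_H(\alpha^\vee)=(-1)^N$, where $2N$ is the number of roots
in $R_\alpha$ which are imaginary for $J$.
\item $\zeta_J(\delta^\vee)=\zeta_H(\delta^\vee)$ for every real root
$\delta$ of $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
A quadruple not orthogonal to $\alpha$ contributes $-1$ to
$\zeta_H(\alpha^\vee)$, and meets $R_\alpha$ in a $2$-cycle of
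$\sigma_H$. Every $2$-cycle arises in this way. Hence
\emph{$\zeta_H(\alpha^\vee)$ is the sign of the permutation $\sigma_H$
of $R_\alpha$}.

Let $w$ be any involution of the root system fixing $\alpha$. Then
$-s_\alpha$ permutes the $2$-cycles of $w$ on $R_\alpha$, and those it
does not preserve come in pairs. So the sign of $w$ on $R_\alpha$ is
$(-1)^n$, where $2n$ is the number of $\kappa\in R_\alpha$ with
$s_\alpha w\kappa=-\kappa$. Taking $w=\sigma_H$ gives (1).

For (2), since $\sigma_J=s_\alpha\sigma_H$, we must show that $s_\alpha$
is an even permutation of $R_\delta$. Apply the same count. The roots
with $s_\delta s_\alpha\kappa=-\kappa$ are those in the plane of
$\alpha$ and $\delta$. They form a system of type $A_1\times A_1$ or
$G_2$, which meets $R_\delta$ in $0$ or $4$ roots.
\end{proof}

\section{Transfer Factors}
\label{s:transfer}

Fix a positive system $\Psi_s$ of imaginary roots of $H_s$. Until the
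end of Lemma \ref{l:inv} we work on $H=H_s$, with $\Psi=\Psi_s$.

\begin{definition}
\label{d:datum}
A \emph{lifting datum} is a character $\omega$ of $\cX(H_s)$, not
necessarily unitary, such that
\begin{equation}
\label{e:datum}
\omega[X,y,z]=z\,\zeta_H(y)\,e^{-\rho_\Psi(X)}
\qquad(X\in\fh\cap\fg_d,\ y\in Q_r,\ z=\pm1).
\end{equation}
\end{definition}

\begin{lemma}
\label{l:exist}
There is a unitary lifting datum.
\end{lemma}

\begin{proof}
The elements in \eqref{e:datum} form a closed subgroup, and a unitary
character of it extends to $\cX(H_s)$. So it suffices to show that the
right side of \eqref{e:datum} is $1$ when $[X,y,z]=1$. Changing $y$ by
an element of $2Q_r$, we may assume $y=\sum_{\alpha\in S}\alpha^\vee$,
where $S$ is a subset of a base of $\Phi_r$.

Write $X+\pi iy=2\pi iv$. Then $u=\exp(2\pi iv)$ lies in $C\cap G_d$, so
all roots take integer values on $v$. Since $y=v+\sigma v$, we have
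\begin{equation}
\label{e:yv}
\delta(y)=\delta(v)+(\sigma\delta)(v)\qquad(\delta\in\Phi).
\end{equation}
In particular $\alpha(y)$ is even for $\alpha\in S$, which means that
$\alpha$ has an even number of neighbors in the Dynkin diagram of $S$. A
finite forest with an edge has a vertex of degree one, so the roots in
$S$ are orthogonal. Each $\Ad(\wt m_\alpha)$, $\alpha\in S$, is thus
trivial on $\fh$ and on the root spaces of $\pm S$. So the factors of
$\tilde u=\texp(X)\prod_S\wt m_\alpha$ commute, and by \eqref{e:meta}
\[
\tilde u^2=(-1)^{|S|}\texp(2X)=(-1)^{|S|}z .
\]
By Definition \ref{d:triple}(3) this equals
$e^\rho(u)=\prod_{\delta\in\Phi/\pm1}(-1)^{\delta(v)}$. In this product
the imaginary roots contribute $e^{-\rho_\Psi(X)}$. By \eqref{e:yv} the
complex roots contribute $\zeta_H(y)$, and the real roots contribute
$(-1)^{\rho_r(y)}=(-1)^{|S|}$, where $\rho_r$ is the half-sum for our
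base of $\Phi_r$. Hence $z=\zeta_H(y)e^{-\rho_\Psi(X)}$.
\end{proof}

From now on $\omega$ is any lifting datum. There is a unique linear form
$\mu:\fg\to\C$, vanishing on $\fg_d$, such that
$\omega[X,0,1]=e^{-(\rho_{\Psi_s}+\mu)(X)}$ for $X\in\fh_s$. The
elements $[0,y,z]$ have finite order, so $\omega$ is unitary if and only
if $\mu$ is imaginary.

\begin{lemma}
\label{l:inv}
If $y,y'\in L_{H_s}$ are conjugate under $G$, then
$\omega[0,y,z]=\omega[0,y',z]$.
\end{lemma}

\begin{proof}
We must show $\omega[0,y-wy,1]=1$ when $w$ is the reflection of $\fa_s$
defined by a non-imaginary root $\delta$. If $\delta$ is real this value
is $\zeta_H(y-s_\delta y)$, which is $1$ because $s_\delta$ permutes the
quadruples.

Let $\delta$ be complex. Since $\delta$ and $\sigma\delta$ have the same
length, $\langle\delta,\sigma\delta^\vee\rangle$ is $0$ or $\pm1$. If it
is $-1$, the real root $\delta+\sigma\delta$ defines the same
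reflection. If it were $1$, then $\delta-\sigma\delta$ would be an
imaginary root with root vector $[E_\delta,\theta E_\delta]$, where
$\theta$ is a Cartan involution preserving $H_s$. This root would be
noncompact, which is impossible.

So suppose $\delta$ and $\sigma\delta$ are orthogonal. Having equal
lengths, they span a plane with no roots other than
$\pm\delta,\pm\sigma\delta$. We have $w=s_\delta s_{\sigma\delta}$ and
$y-wy=\delta(y)y_0$, where $y_0=\delta^\vee+\sigma\delta^\vee$. The four
roots give a subalgebra $\mathfrak{sl}(2,\C)$ of $\fg$, in which
$X=\pi i(\delta^\vee-\sigma\delta^\vee)$ is
$\operatorname{diag}(\pi i,-\pi i)$. As $SL(2,\C)$ is simply connected,
$\texp(2X)=1$. Therefore $[0,y_0,1]=[X,0,1]$, and
\[
\omega[0,y_0,1]=e^{-\rho_\Psi(X)}
=\prod_{\kappa\in\Psi}(-1)^{\langle\kappa,\delta^\vee\rangle}
=(-1)^{|\Phi_i\cap R_\delta|}.
\]
The involution $-s_\delta s_{\sigma\delta}$ preserves
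$\Phi_i\cap R_\delta$. It has no fixed point there, since a fixed point
would lie in the plane. So the exponent is even.
\end{proof}

Now let $H$ be arbitrary. For $y\in L_H$ and $p(z)=\exp(2\pi iy)$ put
\[
\eta(y,z)=\omega[0,y',z],
\]
where $y'\in\fa_s$ is any $G$-conjugate of $y$. By Lemma \ref{l:inv}
this is well defined and invariant under conjugation of $y$. It does not
refer to $H$, and $\eta(y,-z)=-\eta(y,z)$. For fixed $H$ it is
multiplicative in $(y,z)$, because all of $\fa$ can be conjugated into
$\fa_s$ at once.

Let $(h,\tg)=[X,y,z]\in\cX(H)$, and suppose no imaginary root takes the
value $-1$ at $h$. For imaginary $\alpha$ we have
$\alpha(h)=e^{\alpha(X)}$, so $\cosh(\alpha(X)/2)$ is real and nonzero.
Define
\begin{equation}
\label{e:eps}
\varepsilon_H[X,y,z]=\eta(y,z)\,e^{-\mu(X)}\,
\sgn\prod_{\alpha\in\Phi_i/\pm1}\cosh\frac{\alpha(X)}2 .
\end{equation}
For a positive system $\Psi\subset\Phi_i$, and all triples, also put
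\[
\omega_\Psi[X,y,z]=\eta(y,z)\,e^{-(\rho_\Psi+\mu)(X)}.
\]
This is multiplicative in $(X,y,z)$, and
\begin{equation}
\label{e:epsomega}
\varepsilon_H[X,y,z]=\omega_\Psi[X,y,z]
\prod_{\alpha\in\Psi}\frac{|1+\alpha(h)^{-1}|}{1+\alpha(h)^{-1}}.
\end{equation}
If $\tg$ is regular, the last product is $b_\Psi(h)/b_\Psi(\tg)$, since
$\alpha(\tg)=\alpha(h)^2$.

\begin{proposition}
\label{p:eps}
\hfill
\begin{enumerate}
\item $\varepsilon_H$ and $\omega_\Psi$ depend only on $(h,\tg)$. In
particular $\omega_\Psi$ is a character of $\cX(H)$.
\item Let $J$ be a Cayley transform of $H$. If
$(h,\tg)\in\cX(H)\cap\cX(J)$ and no imaginary root of $J$ takes the
value $-1$ at $h$, then $\varepsilon_J(h,\tg)=\varepsilon_H(h,\tg)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note first that $\eta(\alpha^\vee,1)=\zeta_H(\alpha^\vee)$ for every
real root $\alpha$ of every $H$. For $H_s$ this is part of
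\eqref{e:datum}, and it passes to Cayley transforms by Lemma
\ref{l:sign}(2).

Let $J$ be the Cayley transform of $H$ by $\alpha$, and let $[X,y,z]$ be
any expression on $J$ for a pair as in (2). Since $\beta(h)=1$, we have
$X=X_0+k\pi Z_\beta$ with $X_0\in\fc$ and $k\in\Z$. By \eqref{e:meta}
the same pair is $[X_0,y+k\alpha^\vee,(-1)^kz]$ on $H$. We claim
\begin{equation}
\label{e:compare}
\varepsilon_J[X,y,z]=\varepsilon_H[X_0,y+k\alpha^\vee,(-1)^kz].
\end{equation}
By Lemma \ref{l:sign}(1), the two values of $\eta$ differ by the factor
$\eta(\alpha^\vee,-1)^k=(-1)^{k(N+1)}$. The two exponentials agree. Up
to sign, the imaginary roots of $J$ are those of $H$, the root $\beta$,
and $N$ pairs $\{\delta,\delta'\}\subset R_\beta$ with
$\delta'=-s_\beta\delta$. The imaginary roots of $H$ contribute equally
to both sides. The root $\beta$ contributes $\cosh(k\pi i)=(-1)^k$. For
each pair, $\delta+\delta'$ is an odd multiple of $\beta$, so
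\[
\cosh(\delta'(X)/2)=(-1)^k\cosh(\delta(X)/2),
\]
and the pair contributes the sign $(-1)^k$. The total is again
$(-1)^{k(N+1)}$, which proves \eqref{e:compare}.

By \eqref{e:epsomega}, statement (1) for $H$ is equivalent to saying
that $\varepsilon_H=1$ on all triples representing the identity. This
holds for $H_s$, where $\omega_{\Psi_s}=\omega$. It is preserved by
conjugation, and passes from $H$ to $J$ by \eqref{e:compare}. This
proves (1), and then \eqref{e:compare} is (2).
\end{proof}

\begin{definition}
\label{d:transfer}
Let $\tg\in\tG'$, and let $\tH$ be the Cartan subgroup containing it.
For $(h,\tg)\in\cX(H)$ put
\[
\Delta(h,\tg)=\varepsilon_H(h,\tg)\,|D(h)|^{1/2}/|D(\tg)|^{1/2},
\]
and for all other $h$ put $\Delta(h,\tg)=0$.
\end{definition}

The last two conditions of \eqref{e:tf} are visible from \eqref{e:eps},
and so is the first if $\omega$ is unitary. If $\tg$ is strongly
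regular, every solution of $\phi(h)=p(\tg)$ lies in $\oH$, because its
inverse images commute with $p(\tg)$. So \eqref{e:lift} says that
$|D|^{1/2}\Lift(\Theta)=\cL(|D|^{1/2}\Theta)$, where
\begin{equation}
\label{e:L}
(\cL F)(\tg)=c^{-1}\sum_{h\in\oH,\ \phi(h)=p(\tg)}
\varepsilon_H(h,\tg)F(h)\qquad(\tg\in\tH').
\end{equation}

\begin{remark}
\label{r:same}
These are the transfer factors of \cite[Sections 6, 7]{ah}. There one
takes a positive system $\Phi^+\supset\Psi$ whose non-imaginary part is
stable under $\sigma$, and the transfer factor is
$\Gamma(H,\Phi^+)(h,\tg)\,\Delta^1(h)/\Delta^1(\tg)$, with
$\Delta^1=b_\Psi|D|^{1/2}|e^{-\rho}|$. The conditions on their data
$(\wt\chi_s,\chi_s)$ say exactly that
$\omega(h,\tg)=|e^\rho(h)|\,\wt\chi_s(\tg)/\chi_s(h)$ satisfies
\eqref{e:datum}. Their character $\Gamma(H,\Phi^+)$ is specified by two
rules. At $[X,0,1]$ with $X\in\fg_d$ it is $e^{-\rho(X)}$, and at
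$[X,y,z]$ with $X$ central it is obtained from $H_s$ by conjugation.
Hence $|e^\rho(h)|\,\Gamma(H,\Phi^+)=\omega_\Psi$, and
\eqref{e:epsomega} shows that the two definitions agree.
\end{remark}

\section{Some Constants}
\label{s:constants}

The commutator subgroup of $\tH$ is contained in $\pm1$. Consequently,
for each genuine character $\wt\Gamma$ of $Z(\tH)$ there is exactly one
irreducible representation $\tau(\wt\Gamma)$ of $\tH$ with this central
character. Its dimension is $d(H)=[\tH:Z(\tH)]^{1/2}$, and its trace
vanishes off $Z(\tH)$ \cite[Proposition 2.2]{abptv}.

Let $\phi_H:\oH\to H$ be the restriction of $\phi$, and put
$r(H)=|\Ker\phi_H|/|\Coker\phi_H|$. As in \cite[Section 8]{ah} define
\begin{equation}
\label{e:c}
c(H)=\frac{|\Ker\phi_H|}{d(H)\,[Z(\tH):p^{-1}\phi(\oH)]}=d(H)\,r(H),
\end{equation}
and set $c=c(H_s)$, $C(H)=c(H)/c$. If $\oG=G$ then $r(H)=2^{\dim\ft}$,
as one sees on each factor $S^1$, $\R^\times$, $\C^\times$ of $H$. In
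that case $c$ is therefore an integer.

\begin{lemma}
\label{l:integer}
$C(H)$ is a positive integer.
\end{lemma}

\begin{proof}
It suffices to show $c(J)/c(H)\in\Z$ when $J$ is the Cayley transform of
$H$ by $\alpha$. Let $S=H\cap J$, and define $r(S)$ using
$\phi:\oH\cap\oJ\to S$. Let $e,\bar e\in\{1,2\}$ be the indices of
$\R_{>0}$ in $\alpha(H)$ and $\alpha(\oH)$. On the quotients by these
intersections, $\phi_J$ and $\phi_H$ induce the squaring maps
$S^1\to S^1$ and $\alpha(\oH)\to\alpha(H)$. The snake lemma gives
$r(J)=2r(S)$ and $r(H)=(\bar e/e)r(S)$. Hence
\[
\frac{c(J)}{c(H)}=\frac2{\bar e}\cdot\frac{e\,d(J)}{d(H)} .
\]
Restrict a genuine irreducible representation of $\wt J$ to $\wt S$,
extend it trivially to $\wt S\times\texp(\R Z_\alpha)$, and induce to
$\tH$. The result is genuine and has dimension $e\,d(J)$. So $d(H)$
divides $e\,d(J)$.
\end{proof}

\section{Character Data and Their Lifts}
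\label{s:data}

A \emph{parameter} for $\oG$ is a triple $\gamma=(\oH,\Gamma,\lambda)$
of the following kind. The form $\lambda\in\fh(\C)^*$ is real and
nonzero on each imaginary coroot, and so defines a positive system
$\Psi=\Psi(\lambda)$ of $\Phi_i$. The character $\Gamma$ of $\oH$ has
differential $\lambda-\rho_\Psi$. A \emph{genuine parameter}
$\wt\gamma=(\tH,\wt\Gamma,\lambda)$ is defined in the same way, with
$\wt\Gamma$ a genuine character of $Z(\tH)$. (In \cite{ah} these are
called modified regular characters.) With $q$ the number of noncompact
roots in $\Psi$, put
\[
f_\gamma=(-1)^q\,\Gamma/b_\Psi,\qquad
f_{\wt\gamma}=(-1)^q\,\Tr\tau(\wt\Gamma)/b_\Psi .
\]

By \cite[\S27]{hcha}, $\gamma$ determines a relative discrete series
character $\Theta_M$ of $\oM$. The function $|D_M|^{1/2}\Theta_M$ equals
$\sum_{w\in W(\oM,\oH)}f_{w\gamma}$ on $\oH'$, and it is bounded if
$\lambda\in i\fh^*$. The \emph{standard character} $\Theta(\gamma)$ is
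obtained from $\Theta_M$ by normalized parabolic induction. By the
induced character formula \cite[\S5]{hs}, the value of
$|D|^{1/2}\Theta(\gamma)$ at a strongly regular element $g$ is the sum
of the values of $|D_M|^{1/2}\Theta_M$ on the $\oM$-classes contained in
the class of $g$. We use only the following three consequences.
\begin{itemize}
\item[(S1)] On $\oH'$ we have
$|D|^{1/2}\Theta(\gamma)=\sum_{w\in W(\oG,\oH)}f_{w\gamma}$.
\item[(S2)] If $\lambda\in i\fh^*$, then $\Theta(\gamma)$ is tempered
and $|D|^{1/2}\Theta(\gamma)$ is bounded.
\item[(S3)] For $\nu\in\fa(\C)^*$ let
$\gamma_\nu=(\oH,\Gamma e^\nu,\lambda+\nu)$. At each strongly regular
element, $\Theta(\gamma_\nu)$ is an entire function of $\nu$.
\end{itemize}
The group $\tG$ is in Harish-Chandra's class, and the same statements
hold for the genuine standard characters $\Theta(\wt\gamma)$, with
$W(G,H)$ in (S1).

By \cite[Theorem 2.1]{shelstad}, an element $x\in G(\C)$ with
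$\Ad(x)\fh\subset\fg$ is the product of an element of $G$ and an element
of $M(\C)$ normalizing $\fh(\C)$. The same holds for $\oG$. So the
centralizer $W^\sigma$ of $\sigma$ in the Weyl group of $\Phi$ satisfies
\begin{equation}
\label{e:W}
W^\sigma=W(G,H)W_i=W(\oG,\oH)W_i .
\end{equation}
Here $W(G,H)\cap W_i=W(M,H)$, and similarly for $\oG$. It also follows
that
\begin{itemize}
\item[(S4)] two Cartan subalgebras of $\fg$ which contain
$G(\C)$-conjugate regular elements are conjugate under $G$.
\end{itemize}

The \emph{stable sum} attached to $\gamma$ is
\[
\Theta^{\st}(\gamma)=\sum_{w\in W(\oM,\oH)\backslash W_i}\Theta(w\gamma).
\]
We quote \cite[Lemma 5.2]{shelstad} and \cite[Lemmas 18.10, 18.11]{abv}:
\begin{itemize}
\item[(S5)] each $\Theta^{\st}(\gamma)$ is stable, and these characters
span the stable virtual characters of $\oG$ over $\Z$.
\end{itemize}
Only parameters with $\lambda\in i\fh^*$ are needed for a stable
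tempered virtual character. Indeed, the $\Theta^{\st}(\gamma)$ are the
sums over L-packets of Langlands' standard characters, which are
linearly independent and include the irreducible tempered characters.

\begin{definition}
\label{d:liftdata}
For $\gamma=(\oH,\Gamma,\lambda)$, let $\Lift(\gamma)$ be the set of all
triples $(\tH,\wt\Gamma,\frac12(\lambda-\mu))$ in which $\wt\Gamma$ is a
character of $Z(\tH)$ satisfying
\[
\wt\Gamma(\tg)=\omega_{\Psi(\lambda)}(h,\tg)\,\Gamma(h)
\qquad\text{for all }(h,\tg)\in\cX(H).
\]
\end{definition}

Such a $\wt\Gamma$ is genuine, and
$2\,d\wt\Gamma=\lambda-\mu-2\rho_\Psi$. So $\Lift(\gamma)$ is a finite,
possibly empty, set of genuine parameters. By Remark \ref{r:same} it is
the set defined in \cite[Section 17]{ah}. Directly from the definition,
\begin{equation}
\label{e:equiv}
\begin{aligned}
\Lift(u\gamma)&=u\Lift(\gamma)&&(u\in W(G,H)),\\
\Lift(\gamma_\nu)&=\{\wt\gamma_{\nu/2}\mid\wt\gamma\in\Lift(\gamma)\}
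&&(\nu\in\fa(\C)^*).
\end{aligned}
\end{equation}

\begin{lemma}
\label{l:torus}
On $\tH'$ we have
$\cL f_\gamma=C(H)\sum_{\wt\gamma\in\Lift(\gamma)}f_{\wt\gamma}$.
\end{lemma}

\begin{proof}
By \eqref{e:epsomega} the assertion is that
\[
\sum_{h\in\oH,\ \phi(h)=p(\tg)}\omega_\Psi(h,\tg)\Gamma(h)
=c(H)\sum_{\wt\gamma\in\Lift(\gamma)}\Tr\tau(\wt\Gamma)(\tg).
\]
The projection $\cX(H)\to Z(\tH)$ has kernel $\Ker\phi_H$ and image
$I=p^{-1}\phi(\oH)$. If the character $\omega_\Psi\Gamma$ is nontrivial
on the kernel, both sides vanish. Otherwise it descends to a character
$\Gamma_0$ of $I$, and $\wt\Gamma$ runs over the extensions of
$\Gamma_0$ to $Z(\tH)$. Both sides then vanish off $I$. On $I$ they are
$|\Ker\phi_H|\,\Gamma_0$ and $c(H)d(H)[Z(\tH):I]\,\Gamma_0$, which agree
by \eqref{e:c}.
\end{proof}

\section{Invariant Eigendistributions and Uniqueness}
\label{s:eigen}

Everything in this section is stated for $\tG$ and holds equally for
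$\oG$; we write $\exp$ for the exponential map. Fix a Cartan subalgebra
$\fh_0$ and a regular element $\lambda\in i\fh_0^*$. For a function $F$
on $\tG'$ let
\[
\partial_ZF(x)=\lim_{t\to0^+}\frac d{dt}F(x\exp tZ).
\]

\begin{definition}
\label{d:E}
Let $\cE(\tG,\lambda)$ be the space of bounded class functions $F$ on
$\tG'$ which satisfy the following for every Cartan subgroup $H$.
\begin{itemize}
\item[(E1)] If $x\in\tH'$, then for $X\in\fh$ near $0$, $F(x\exp X)$ is
a linear combination of exponentials $e^{\xi(X)}$, where
$\xi\in\fh(\C)^*$ is $G(\C)$-conjugate to $\lambda$ and is imaginary on
$\ft$.
\item[(E2)] If $\alpha$ is a real root, $x\in\tH$, and $\pm\alpha$ are
exactly the roots taking the value $1$ at $x$, then
$\partial_{Z_\alpha}F(x)=\partial_{Z_\beta}F(x)$.
\end{itemize}
\end{definition}

By analytic continuation, the expression in (E1) is valid on the whole
connected component of $0$ in $\{X\mid x\exp X\in\tH'\}$. In particular
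the limits in (E2) exist.

\begin{theorem}[Harish-Chandra]
\label{t:hc}
If $\Theta$ is a virtual character with infinitesimal character
$\lambda$, then $F=|D|^{1/2}\Theta$ satisfies {\rm(E1)} and {\rm(E2)}.
\end{theorem}

This is the classical local description of characters
\cite{hcalg,hcgrp}; for groups in Harish-Chandra's class see
\cite[Part II, \S\S3--4]{var}. We indicate how to read it from the usual
formulation. The Weyl numerator $e^{\rho_\Psi(X)}(b_\Psi F)(x\exp X)$ is
given by a single linear combination of the $e^{\xi(X)}$ on any
connected open set where no real root takes the value $1$. It is bounded
along $\ft$, so the $\xi$ which occur are imaginary there. The factor
$e^{\rho_\Psi(X)}b_\Psi(x\exp X)$ is locally constant on the regular
set, and this gives (E1). For $x$ as in (E2), descent shows that near
$0$ the functions $F(x\exp X)/|\alpha(X)|$ and $F(x\exp X)/|\beta(X)|$
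are the restrictions to the two Cartan subalgebras of one invariant
eigendistribution on $\fc\oplus\mathfrak{sl}(2,\R)$. Condition (E2) is
the matching condition for this Lie algebra.

\begin{lemma}
\label{l:unique}
A function $F\in\cE(\tG,\lambda)$ which vanishes on $\tH_0'$ is zero.
\end{lemma}

\begin{proof}
Suppose $F\ne0$. Among the Cartan subgroups on which $F$ is not zero,
choose $\tH$ with $\dim\fa$ minimal. We show that $H$ is conjugate to
$H_0$.

A root which is not real is nonzero on $\ft$. So we can choose
$x\in\tH'$ with $F(x)\ne0$, and an open ball $U\subset\ft$ about $0$,
such that no such root takes a real value on $x\exp(U+\fa)$. The set of
$X\in U+\fa$ with $x\exp X$ singular is then cut out by finitely many
hyperplanes, attached to real roots. On each of the resulting chambers,
$F(x\exp X)$ is a sum of exponentials as in (E1).

Let $P_1,P_2$ be these sums for two adjacent chambers, separated by the
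hyperplane of $\alpha$. Let $X_0$ be a generic point of the common wall,
and put $x_0=x\exp X_0$. The element $\exp(\frac\pi2Z_\beta)$ commutes
with $x_0$ and acts on $\fh$ by $s_\alpha$. Hence
$F(x_0\exp tZ_\alpha)$ is even in $t$, and $P_1(X_0)=P_2(X_0)$. By
minimality $F$ vanishes on the Cayley transform of $\tH$. So by (E2) the
derivatives of $P_1$ and $P_2$ along $Z_\alpha$ vanish at $X_0$.

Thus $P_1-P_2$ and its first normal derivative vanish on the wall. Fix a
nondegenerate invariant symmetric form on $\fg$. All conjugates of
$\lambda$ have the same square length, so $P_1-P_2$ is an eigenfunction
of the corresponding Laplacian on $\fh$. This equation expresses the
second normal derivative through tangential ones, so by induction all
normal derivatives vanish on the wall. Hence $P_1=P_2$.

It follows that one nonzero sum $P=\sum a_\xi e^\xi$ serves for all
chambers, and so $P$ is bounded on $U+\fa$. Distinct exponentials are
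linearly independent on any open set, so each term of $P$ is a linear
combination of small translates of $P$. Each term is therefore bounded
on $\fa$. If $a_\xi\neq0$, then $\xi$ is imaginary on $\fa$ as well as
on $\ft$. Using the invariant form, $i\xi$ and $i\lambda$ become
$G(\C)$-conjugate regular elements of $\fh$ and $\fh_0$. By (S4), $H$ is
conjugate to $H_0$, which contradicts the vanishing of $F$ on $\tH_0'$.
\end{proof}

\section{Lifting Standard Representations}
\label{s:standard}

The next proposition is where stability is used.

\begin{proposition}
\label{p:preserve}
Assume $\omega$ is unitary. Let $F\in\cE(\oG,\lambda)$, and suppose the
restriction of $F$ to each Cartan subgroup is invariant under the
imaginary Weyl group. Then $\cL F\in\cE(\tG,\frac12(\lambda-\mu))$.
\end{proposition}

\begin{proof}
The function $\varepsilon$ is invariant under conjugation and has
absolute value $1$, so $\cL F$ is a bounded class function.

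Let $\tg\in\tH$ and $Y\in\fh$. As $(h,\tg)=[X,y,z]$ runs over the pairs
above $\tg$, the elements $[X+Y,y,z]$ run over the pairs above
$\tg\texp(2Y)$. Therefore
\begin{equation}
\label{e:local}
(\cL F)(\tg\texp 2Y)=c^{-1}\sum_h\varepsilon_H[X+Y,y,z]\,F(h\oexp Y).
\end{equation}
If $\tg$ is regular and $Y$ is small, then
$\varepsilon_H[X+Y,y,z]=e^{-\mu(Y)}\varepsilon_H(h,\tg)$ by
\eqref{e:eps}. This gives (E1), with exponents $\frac12(\xi-\mu)$.

Now let $\alpha$ and $x=\tg$ be as in (E2), and let $J$ be the Cayley
transform. Take $Z=Z_\alpha$ and work on $H$, or take $Z=Z_\beta$ and
work on $J$. By \eqref{e:eps}, $\varepsilon[X+tZ,y,z]$ has a constant
value $\varepsilon_Z(h)$ for small $t>0$. So \eqref{e:local} gives
\begin{equation}
\label{e:deriv}
2c\,\partial_Z(\cL F)(\tg)=\sum_h\varepsilon_Z(h)\,\partial_ZF(h),
\end{equation}
where $h$ runs over the solutions of $\phi(h)=p(\tg)$ in $\oH$,
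respectively $\oJ$. At such an $h$ the root $\alpha$, respectively
$\beta$, has the value $\pm1$. No root other than this one and its
negative has the value $\pm1$.

The solutions at which the value is $1$ lie in $\oH\cap\oJ$, so they are
the same for both choices of $Z$. Their terms in \eqref{e:deriv} agree,
by Proposition \ref{p:eps}(2) and by (E2) for $F$.

It remains to show that, for each $Z$, the solutions at which the value
is $-1$ contribute $0$. Let $s$ be $s_\alpha$, respectively $s_\beta$.
These solutions are regular, and $s$ permutes them because it fixes
$p(\tg)$. The function $F$ is invariant under $s$: in the real case
because it is a class function, and in the imaginary case by hypothesis.
Since $sZ=-Z$, it follows that $\partial_ZF(sh)=-\partial_ZF(h)$. So it
is enough to prove $\varepsilon_Z(sh)=\varepsilon_Z(h)$.

In the real case $e^{\alpha(X)}(-1)^{\alpha(y)}=-1$ forces
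$\alpha(X)=0$. Then $(sh,\tg)=[X,sy,z]$, and the claim follows from
$\eta(sy,z)=\eta(y,z)$.

In the imaginary case $\beta(X)=k\pi i$ with $k$ odd. Then
$sX=X-k\pi Z$, and $(sh,\tg)=[sX,y,-z]$ by \eqref{e:meta}. For small
$t>0$ we get
\[
\varepsilon_J[sX+tZ,y,-z]=-\varepsilon_J[X-tZ,y,z]
=\varepsilon_J[X+tZ,y,z].
\]
The first equality holds because $\mu$ and the product in \eqref{e:eps}
are invariant under $s$. The second holds because exactly one factor of
that product, namely $\cos(k\pi/2+t)$, changes sign at $t=0$.
\end{proof}

\begin{theorem}
\label{t:main}
For every lifting datum and every parameter
$\gamma=(\oH,\Gamma,\lambda)$,
\begin{equation}
\label{e:main}
\Lift(\Theta^{\st}(\gamma))=C(H)\sum_{w\in W(M,H)\backslash W_i}\
\sum_{\wt\gamma\in\Lift(w\gamma)}\Theta(\wt\gamma).
\end{equation}
\end{theorem}

\begin{proof}
We may assume $\omega$ is unitary. Indeed, $-\operatorname{Re}\mu$
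vanishes on $\fg_d$ and on $\ft_s$, so it is the differential of a
positive character $\psi$ of $\oG$. Replacing $(\omega,\Gamma,\lambda)$
by $(\omega\psi^{-1},\Gamma\psi,\lambda+d\psi)$ changes neither side of
\eqref{e:main}.

Let $F_1$ and $F_2$ be the two sides of \eqref{e:main}, multiplied by
$|D|^{1/2}$. By (S1) and \eqref{e:W},
$|D|^{1/2}\Theta^{\st}(\gamma)=\sum_{v\in W^\sigma}f_{v\gamma}$ on
$\oH'$. Lemma \ref{l:torus} therefore gives, on $\tH'$,
\[
F_1=C(H)\sum_{v\in W^\sigma}\ \sum_{\wt\gamma\in\Lift(v\gamma)}
f_{\wt\gamma}.
\]
By \eqref{e:W} each $v$ is uniquely $uw$, with $u\in W(G,H)$ and $w$ in
a set of representatives for $W(M,H)\backslash W_i$. Using
\eqref{e:equiv}, and then (S1) for $\tG$, we obtain on $\tH'$
\[
F_1=C(H)\sum_w\ \sum_{\wt\gamma\in\Lift(w\gamma)}\ \sum_u
f_{u\wt\gamma}=F_2 .
\]

Suppose $\lambda$ is regular and lies in $i\fh^*$. Theorem \ref{t:hc}
and (S2) show that $F_2\in\cE(\tG,\frac12(\lambda-\mu))$ and that
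$|D|^{1/2}\Theta^{\st}(\gamma)\in\cE(\oG,\lambda)$. By (S5) and
Proposition \ref{p:preserve}, also
$F_1\in\cE(\tG,\frac12(\lambda-\mu))$. Lemma \ref{l:unique}, applied to
$F_1-F_2$, proves \eqref{e:main} in this case.

In general consider the family $\gamma_\nu$, $\nu\in\fa(\C)^*$. The
group $W_i$ fixes $\nu$. So by (S3) and \eqref{e:equiv}, both sides of
\eqref{e:main} for $\gamma_\nu$ are entire in $\nu$ at each strongly
regular element. The form $\lambda=d\Gamma+\rho_\Psi$ is imaginary on
$\ft$, so $\lambda+\nu\in i\fh^*$ for all $\nu$ in
$-\lambda|_{\fa}+i\fa^*$. For $\nu$ in a dense open subset of this space
$\lambda+\nu$ is also regular, because $\lambda$ is nonzero on the
imaginary coroots and every other coroot is nonzero on $\fa^*$. The two
entire functions agree on this subset, and hence everywhere.
\end{proof}

\begin{corollary}
\label{c:main}
For every lifting datum, the lift of a stable virtual character $\Theta$
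of $\oG$ is a genuine virtual character of $\tG$, possibly $0$. If
$\Theta$ is tempered and $\mu$ is imaginary, then $\Lift(\Theta)$ is
tempered.
\end{corollary}

\begin{proof}
The first statement follows from (S5), Theorem \ref{t:main} and Lemma
\ref{l:integer}. If $\Theta$ is tempered, only parameters with
$\lambda\in i\fh^*$ are needed. Then each $\frac12(w\lambda-\mu)$ is
imaginary, and (S2) applies.
\end{proof}

Together with Lemma \ref{l:exist}, this proves Theorem \ref{t:intro}.

\begin{remark}
In the arXiv version of \cite{ah}, the outer sum in Theorem 19.1 is
printed over $W(\oM,\oH)\backslash W_i$. For $\oG=G$ this is our index
set. In general $W(M,H)$ is the correct group, as the discrete series of
$G=SL(2,\R)$, $\oG=PGL(2,\R)$ shows. It is also the group which appears
in the calculation in Section 18 of \cite{ah}, and in the last
proposition of Section 19.
\end{remark}

\end{document}
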